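\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\M{\mathcal{M}}
\newcommand\HH{\mathcal{H}}
\newcommand\EE{\mathcal{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cG{\mathcal{G}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand\ang[1]{\langle #1 \rangle}

\begin{document}

\title[Riesz transforms of every degree]{Riesz transforms of every degree on a class of non-doubling manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B20 (primary), 58J05, 58A14 (secondary).}
\keywords{Riesz transform, differential forms, manifolds with ends, weights}

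\begin{abstract}
Let $\M$ be a complete manifold with finitely many ends, each isometric to an end of a product $\R^{n_i}\times\M_i$ with $\M_i$ compact. Hassell and Sikora proved that, if there are at least two ends and all $n_i\ge3$, the Riesz transform on functions is bounded on $L^p$ exactly for $1<p<\min_i n_i$. We find the exact range of $p$, endpoints included, for $d\Delta^{-1/2}$ on forms of every degree and for all $n_i\ge1$, and we decide when this operator is of weak type $(1,1)$. The answer depends only on which cohomology classes of the $\M_i$ extend to $\M$. Nothing is assumed about harmonic forms or resonances. We also find the growth of the norm at the critical exponent and, in the setting of Hassell and Sikora, characterize the weights $w$ for which the Riesz transform is bounded on $L^p(w)$.
\end{abstract}

\maketitle

\section{Introduction}

The $L^p$ theory of Riesz transforms on a complete Riemannian manifold goes back to Strichartz \cite{Str}, who considered both functions and differential forms. Let $\Delta=dd^*+d^*d$ be the Hodge Laplacian. The Riesz transform in degree $q$ is the operator
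$$T_q=d\Delta^{-1/2}$$
from $q$-forms to $(q+1)$-forms, defined to be zero on $L^2$ harmonic forms. It is a contraction on $L^2$. One wants to know for which $p$ it is bounded on $L^p$, and whether it is of weak type $(1,1)$. We answer both questions, in every degree, for the following class.

\begin{definition}
A complete connected $N$-dimensional Riemannian manifold $\M$ has \emph{product ends} if the complement of a smooth compact domain $K$ is a disjoint union of sets $E_1,\dots,E_l$, $l\ge1$, where $E_i$ is isometric to
$$\{x\in\R^{n_i}:|x|>1\}\times\M_i\quad(n_i\ge2)\qquad\text{or}\qquad(1,\infty)\times\M_i\quad(n_i=1),$$
and $\M_i$ is closed and connected.
\end{definition}

The radius $1$ is a normalization, since $T_q$ is scale invariant. When the $n_i$ are not all equal, the Riemannian measure is not doubling.

Hassell and Sikora \cite[Theorem 1.2]{HS} proved that, if $l\ge2$ and all $n_i\ge3$, then $T_0$ is of weak type $(1,1)$ and is bounded on $L^p$ exactly for $1<p<\min_in_i$. Their work followed that of Carron, Coulhon and Hassell \cite{CCH} on Euclidean ends, and of Carron \cite{Ca} and Devyver \cite{Dev} on connected sums. Hassell, Nix and Sikora \cite{HNS} obtained the range $1<p\le2$ for two ends with $n_1=2<n_2$. He proved a Lorentz estimate at $p=\min_in_i$ \cite{He1}, and an estimate modulo harmonic gradients for larger $p$ \cite{He2}. By a recent theorem of Chen, Jiang, Li and Li \cite{CJLL}, $T_0$ is of weak type $(1,1)$ on every complete manifold.

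The problem of finding the thresholds for forms was raised in \cite[Section 8]{CCH} for Euclidean ends. Guillarmou and Sher \cite{GS} treated asymptotically conic manifolds under a non-resonance assumption, and Devyver and Kr\"oncke \cite{DK} completed their result for ALE manifolds of dimension at least three. These spaces are doubling and have no compact factor at infinity. With compact factors, the low energy resolvent has been constructed under spectral and non-resonance hypotheses \cite{GTV}.

Our answer is topological, like the descriptions of $L^2$ harmonic forms in \cite{Ca2,HHM}. Restriction to a fibre $\{x\}\times\M_i$ in each non-cylindrical end gives a map in de Rham cohomology,
$$\rho_q\colon H^q(\M)\longrightarrow\bigoplus_{i\,:\,n_i\ge2}H^q(\M_i).$$
We call $E_i$ \emph{obstructed in degree $q$} if $n_i\ge2$ and the summand $H^q(\M_i)$ is not contained in $\im\rho_q$. Put
$$\nu_q=\min\{n_i: E_i\text{ is obstructed in degree }q\},\qquad\min\emptyset=\infty.$$
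Let $\nu_q^*$ be the number $\nu_{N-1-q}$ computed with coefficients in the orientation bundle. Thus $\nu_q^*=\nu_{N-1-q}$ if $\M$ is orientable. We write $p'$ for the exponent conjugate to $p$.

\begin{theorem}\label{main}
Let $\M$ have product ends, let $0\le q\le N-1$ and let $1<p<\infty$.
\begin{enumerate}
\item[(i)] $T_q$ is bounded on $L^p$ if and only if $p=2$ or $(\nu_q^*)'<p<\nu_q$.
\item[(ii)] $T_q$ is of weak type $(1,1)$ if and only if $\nu_q^*=\infty$.
\item[(iii)] Suppose that $3\le\nu=\nu_q<\infty$, and let $1\le s,t\le\infty$. Then $T_q$ is bounded from $L^{\nu,s}$ to $L^{\nu,t}$ if and only if $s=1$. Moreover
$$\|T_q\|_{p\to p}\asymp(\nu-p)^{-(\nu-1)/\nu}\qquad\text{as }p\uparrow\nu.$$
\end{enumerate}
\end{theorem}

The operator $(d+d^*)\Delta^{-1/2}$ on $q$-forms is $T_q\oplus T_{q-1}^*$, so its range is determined as well. Here are three special cases.

\begin{itemize}
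\item Let $q=0$. Then $\nu_0^*=\infty$. If at least two ends have $n_i\ge2$, then $\nu_0$ is the least of these $n_i$; otherwise $\nu_0=\infty$. This contains the main theorems of \cite{HS,HNS} and the endpoint estimate of \cite{He1}.
\item Suppose that the products $\R^{n_i}\times\M_i$ are joined along small spheres, as in the usual topological connected sum. Every fibre class of positive degree then extends. So for $1\le q\le N-2$ the operator $T_q$ is of weak type $(1,1)$ and bounded for all $1<p<\infty$.
\item Let $n\ge2$, and attach $S^{n-1}\times B^n$ to the end $\{|x|>1\}\times S^{n-1}$ so that the fibre bounds. Then $\nu_{n-1}=\nu_{n-1}^*=n$, although there is only one end. For $n=2$ this is a three-manifold, flat outside a compact set, on which $T_1$ is bounded only for $p=2$.
\end{itemize}

Our second result strengthens the theorem of \cite{HS} in its original setting, in the manner of Hunt, Muckenhoupt and Wheeden \cite{HMW}. Define functions $r$ and $n$ on $\M$ by $r=|x|$, $n=n_i$ on $E_i$ and $r=1$, $n=N$ on $K$, and put $K_s=\{r\le s\}$. Each set $X_i=K_2\cup E_i$ is a doubling space, so it has a Muckenhoupt class $A_p(X_i)$.

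\begin{theorem}\label{weights}
Suppose that $l\ge2$ and all $n_i\ge3$. Let $1<p<\infty$, and let $w>0$ and $\sigma=w^{1-p'}$ be locally integrable. Then $T_0$ is bounded on $L^p(w)$ if and only if $w\in A_p(X_i)$ for every $i$ and
\begin{equation}\label{hardy}
\sup_{R\ge1}\ \|r^{1-n}\|_{L^p(K_R,\,w)}\ \|r^{1-n}\|_{L^{p'}(\M\setminus K_R,\,\sigma)}<\infty.
\end{equation}
\end{theorem}

For $w=r^a$ and $n_*=\min_in_i$ the conditions reduce to $p-n_*<a<n_*(p-1)$. The range in \cite{HS} is the case $a=0$. We do not characterize weights for forms or for $n_i\le2$, and we do not treat ends that are only asymptotic to products.

As in \cite{CCH,HS}, we integrate the resolvent and compare it at low energy with the resolvents of the products. On forms, $L^2$ harmonic forms and the resonances of ends with $n_i\le2$ make the resolvent singular at zero energy. We avoid expanding it. Lemma~\ref{key} shows that $d(\Delta+k^2)^{-1}$ nevertheless stays locally bounded as $k\to0$, and this leaves a finite-dimensional term that is controlled by cohomology. The sign argument in that lemma is adapted from Stewart's proof that diagonally scaled projections are uniformly bounded \cite{Ste}.

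\section{Preliminaries}

\subsection{Resolvent of the Hodge Laplacian}
Forms are real and take values in a flat line bundle, which is either trivial or the orientation bundle. We omit it from the notation: on $E_i$ it is pulled back from $\M_i$, and the arguments are the same in both cases.

The Hodge star carries $T_q^*$ to $\pm T_{N-1-q}$ with the other choice of coefficients. It is therefore enough to prove (i) for $p>2$, to prove (iii), and to show that $T_q^*$ is of weak type $(1,1)$ when $\nu_q=\infty$. The necessity in (ii) follows from (i) by interpolation. We fix $q$ and write $T=T_q$ and $\nu=\nu_q$. Operators are applied to bounded forms of compact support.

Put $D=d+d^*$ and
$$S_k=d(\Delta+k^2)^{-1},\qquad Z_k=k^2(\Delta+k^2)^{-1}.$$
Then $S_kd=0$, and $kS_k$, $d^*S_k$ and $Z_k$ are contractions on $L^2$. We have $T=T_<+T_>$, where
$$T_<=\frac2\pi\int_0^1S_k\,dk,\qquad T_>=\frac2\pi\int_1^\infty S_k\,dk,$$
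with strong convergence in $L^2$. Unless we say otherwise, $0<k\le1$, and constants are independent of $k$. We use the notation
$$Y_s=\partial K_s,\qquad\Sigma_a=\{2^a\le r<2^{a+1}\},\qquad W=\min(1,r^{2-n}),\qquad e_k=(1+kr)^{-2}.$$
For a kernel in the variables $(z,z')$ we write $r=r(z)$ and $r'=r(z')$. Note that
\begin{equation}\label{kint}
\int_0^1e_k(z)e_k(z')\,dk\le\frac1{r+r'}.
\end{equation}

\subsection{Functions of $D$}
The manifolds $\M$ and $V_i=\R^{n_i}\times\M_i$ have bounded geometry, and their balls of radius $t$ have volume $O(t^N)$. The next lemma uses the method of \cite{CGT}; compare \cite[Section 6]{HS}.

\begin{lemma}\label{mult}
On any of these manifolds the following hold.
\begin{enumerate}
\item[(a)] If $F$ is a Schwartz function, $F(D)$ maps $L^{p_1}$ to $L^{p_2}$ for $1\le p_1\le p_2\le\infty$.
\item[(b)] If $F$ is a symbol of order zero, then for $\delta=\dist(z,z')>0$ and all $j,m$,
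$$|\nabla_{z,z'}^jF(D)(z,z')|\le C\delta^{-N-j}(1+\delta)^{-m},$$
uniformly over bounded sets of symbols. The operator $F(D)$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be Schwartz and $0<t\le1$. Write $F(tD)=(2\pi)^{-1}\int\hat F(s)e^{istD}ds$. By finite propagation speed, each $(tD)^jF(tD)$ has norm $O((1+\delta/t)^{-m})$ from $L^2(B(z',t))$ to $L^2(B(z,t))$. Rescaled interior elliptic estimates in both variables give
$$|\nabla^j_{z,z'}F(tD)(z,z')|\le Ct^{-N-j}(1+\delta/t)^{-m}.$$
The case $t=1$ proves (a). A symbol of order zero is a sum $\sum_{a\ge0}F_a(2^{-a}\lambda)$ with the $F_a$ bounded in the Schwartz space, and summation gives the kernel bound in (b). The part of the kernel away from the diagonal is bounded on every $L^p$ by Schur's test. The remaining part is bounded on $L^2$ and satisfies the Calder\'on--Zygmund conditions uniformly on balls of a fixed radius.
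\end{proof}

\subsection{The resolvent on a product}
Let $V=V_i$, $n=n_i$ and $r=|x|$. Let $\HH^*(\M_i)\cong H^*(\M_i)$ be the space of harmonic forms on $\M_i$. We call the elements of $\Lambda^*\R^n\otimes\HH^*(\M_i)$ \emph{constant forms}; they are closed and coclosed. Let $\Pi$ be the orthogonal projection onto this space on each fibre $\{x\}\times\M_i$. It commutes with $d$, $d^*$ and functions of $x$.

On the range of $\Pi$, the operator $\Delta_V$ is the Euclidean Laplacian acting on coefficients. On the kernel of $\Pi$ it has a spectral gap. We fix an even $\psi\in C_c^\infty(\R)$, equal to $1$ near $0$, whose support is so small that $\psi(D)(1-\Pi)=0$ on every $V_i$.

Let $g_k(x)=k^{n-2}g_1(kx)>0$ be the convolution kernel of $(\Delta_{\R^n}+k^2)^{-1}$. We also regard it as a function of $r$. As $r\to0$, $g_1$ is comparable to $1$, $\log(1/r)$ or $r^{2-n}$ according as $n=1$, $n=2$ or $n\ge3$. The standard Bessel asymptotics give, for $j\ge1$ and $r$ bounded away from zero,
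\begin{equation}\label{bessel}
kg_k+|\nabla^jg_k|\le Cr^{1-n}e_k,\qquad g_k/g_k(8)\le CWe_k.
\end{equation}

\begin{lemma}\label{prod}
Fix $1\le a<b$, and let $u=(\Delta_V+k^2)^{-1}f$.
\begin{enumerate}
\item[(a)] Suppose that $f=0$ on $\{r<b\}$. Put $\theta=\int g_k\,\Pi f\,dx$ and $I_k(f)=\int_Vr^{1-n}e_k|f|$. Then, with norms taken on $\{r\le a\}$,
$$k|\theta|+\|\Pi u-\theta\|_{C^2}\le CI_k(f),\qquad\|(1-\Pi)u\|_{C^2}\le CI_k(f/r).$$
\item[(b)] Suppose that $f=0$ on $\{r>a\}$. Put $\theta=\int\Pi f\,dx$. Then, on $\{r\ge b\}$,
$$|\Pi u-g_k\theta|+r|(1-\Pi)u|\le Cr^{1-n}e_k\|f\|_1.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Pi u=g_k*\Pi f$, the estimates for $\theta$ and $\Pi u$ follow from \eqref{bessel} and the mean value theorem. Also $(1-\Pi)u=F_k(D)(1-\Pi)f$, where $F_k(\lambda)=(1-\psi(\lambda))/(\lambda^2+k^2)$ is a bounded family of symbols. So Lemma~\ref{mult}(b) gives the rest.
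\end{proof}

We write $\Omega=dx^1\wedge\dots\wedge dx^n=r^{n-1}dr\wedge\varpi$. Here $\varpi$ is the pullback of the volume form of the unit sphere, and $\varpi=1$ on a cylindrical end. For $h\in\HH^*(\M_i)$, the forms $h$ and $\varpi\wedge h$ are closed and coclosed on $E_i$. They span $H^*(E_i)$, and their restrictions span the harmonic forms on each $Y_s\cap E_i$.

\subsection{A key lemma}

\begin{lemma}\label{key}
Let $v$ be a smooth $q$-form supported in $K_5$. Then
$$|S_kv|\le C\|v\|_{C^1}We_k\qquad\text{on }\M.$$
On $\{r\ge8\}$ one may replace $\|v\|_{C^1}$ by $\|v\|_2$. One may replace $W$ by $r^{1-n}$ if $q=0$, and by $r^{(1-n)/2}$ if $v$ is supported in a cylindrical end and $\Pi v=v$.
\end{lemma}

\begin{proof}
Put $u=(\Delta+k^2)^{-1}v$, $\beta=du$ and $A=\|\beta\|_{L^2(K_9)}$.

\emph{Step 1: the ends.} On $\{r>5\}$ we have $(\Delta+k^2)\beta=0$, so $\beta$ and its derivatives are $O(A)$ on $\{6\le r\le8\}$. Fix an end $E_i$ and a cutoff $\chi(r)$ on it, equal to $0$ for $r\le6$ and to $1$ for $r\ge7$. Regard $\chi\beta$ as an $L^2$ form on $V_i$. Lemma~\ref{prod}(b), applied to $f=(\Delta+k^2)(\chi\beta)$, gives
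$$\beta=g_k\theta+O(Ar^{1-n}e_k)\quad(r\ge8),\qquad\theta=k^2\int\chi\,\Pi\beta\,dx.$$
Evaluation at $r=8$ shows that $|\theta|\le CA/g_k(8)$. The form $\Pi\beta$ is closed and decays exponentially. Hence, for each coordinate $x^a$,
$$0=\int d(x^a\chi\,\Pi\beta)\,dx=k^{-2}dx^a\wedge\theta+\int x^a\,d\chi\wedge\Pi\beta\,dx.$$
So $dx^a\wedge\theta=O(k^2A)$ for all $a$, that is, $\theta=\Omega\wedge h+O(k^2A)$ with $h$ harmonic on $\M_i$. By \eqref{bessel} and Lemma~\ref{prod}(b), for $r\ge8$,
\begin{equation}\label{ends}
\beta=g_k\,\Omega\wedge h+O(Ar^{1-n}e_k),\qquad|h|\le\frac{CA}{g_k(8)},\qquad(1-\Pi)\beta=O(Ar^{-n}).
\end{equation}
In particular $|\beta|\le CAWe_k$ there.

\emph{Step 2: the bound $A\le C\|v\|_2$.} Suppose that it fails. Then there are $k_m$ and $v_m$ with $\|v_m\|_2\to0$ such that the corresponding forms $\beta_m=du_m$ have norm $1$ in $L^2(K_9)$. They are uniformly bounded on $\{r\ge8\}$ by Step 1, and $\|D\beta_m\|_2\le\|v_m\|_2$. By elliptic regularity a subsequence converges in $L^2_{\rm loc}$, and smoothly on $\{r>5\}$, to a closed and coclosed form $\gamma\ne0$.

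Fix $s>8$. On $Y_s$ write $\gamma_{\rm t}$ for the pullback of $\gamma$, put $\gamma_{\rm n}=\iota_{\partial_r}\gamma$, and let $H$ be the projection onto harmonic forms. Since $\gamma$ is coclosed, so is $\gamma_{\rm n}$. The nonzero spectrum of the Hodge Laplacian of $Y_s$ is bounded below by $cs^{-2}$. Thus $\gamma_{\rm n}=H\gamma_{\rm n}+d^*_{Y_s}\tau$, with $\|\tau\|_2\le Cs\|(1-H)\gamma_{\rm n}\|_2$ on each component of $Y_s$. Green's formula gives
\begin{equation}\label{green}
\ang{\beta_m,\gamma}_{K_s}=\ang{u_m,\gamma_{\rm n}}_{Y_s}=\ang{u_m,H\gamma_{\rm n}}_{Y_s}+\ang{(\beta_m)_{\rm t},\tau}_{Y_s}.
\end{equation}

We have no uniform bound on $u_m$, but we claim that $\ang{u_m,H\gamma_{\rm n}}_{Y_s}\le0$ for large $m$. Choose an orthogonal basis of the harmonic $q$-forms on $Y_s$ consisting of forms $\eta=h$ or $\eta=\varpi\wedge h$, each living on one end. For such an $\eta$ and $t>5$, put
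$$a(t)=\|\eta\|_{L^2(Y_t)}^2,\qquad y_m(t)=a(t)^{-1}\ang{u_m,\eta}_{Y_t}.$$
Under the radial identification of the $Y_t$, the functional $a(t)^{-1}\ang{\cdot,\eta}_{Y_t}$ is independent of $t$, and it annihilates exact forms. Hence $y_m'=a^{-1}\ang{(\beta_m)_{\rm n},\eta}_{Y_t}$.

Test the equation $(\Delta+k_m^2)u_m=0$ against the coclosed forms $\zeta(r)\eta$, where $\zeta\in C_c^\infty(5,\infty)$. This gives $(ay_m')'=k_m^2ay_m$, so $ay_my_m'$ is nondecreasing. It is integrable, because $u_m$ and $\beta_m$ lie in $L^2$. Therefore $y_my_m'\le0$.

The coefficient of $\eta$ in $H\gamma_{\rm n}$ is $b=\lim_my_m'(s)$. If $b\ne0$, then $y_m'(s)$ has the sign of $b$ for large $m$. So in all cases $a(s)y_m(s)b\le0$ for large $m$, and summing over the basis proves the claim.

Letting $m\to\infty$ in \eqref{green}, we obtain
\begin{equation}\label{limit}
\int_{K_s}|\gamma|^2\le Cs\sum_i\|\gamma_{\rm t}\|_{L^2(Y_s\cap E_i)}\|(1-H)\gamma_{\rm n}\|_{L^2(Y_s\cap E_i)}.
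\end{equation}
The form $g_k\Omega\wedge h$ has zero tangential part and harmonic normal part. By \eqref{ends}, both norms on the right are therefore $O(s^{(1-n_i)/2})$. So the $i$th term tends to zero as $s\to\infty$ if $n_i\ge3$.

If $n_i=1$, then $H=\Pi$, and $\Pi\gamma_{\rm t}=0$ because the $\beta_m$ are exact. Both norms are then $O(s^{-1})$ by the last part of \eqref{ends}.

If $n_i=2$, expand $\Pi\gamma=\sum\alpha\wedge h$ over a basis of $\HH^*(\M_i)$. Each $\alpha$ is closed and coclosed outside a disc in $\R^2$. If $\alpha$ has degree two, it does not contribute to $\gamma_{\rm t}$. If it has degree zero, it is constant and $O(1/r)$, hence zero. If it has degree one, then $\alpha=\operatorname{Re}(G(\xi)\,d\xi)$ in a complex coordinate $\xi$, with $G$ holomorphic and $G=c/\xi+O(|\xi|^{-2})$. The period of $\alpha$ vanishes, since the $\beta_m$ are exact, so $c$ is real and the leading term $c\,dr/r$ is normal. Hence $\gamma_{\rm t}=O(s^{-2})$ pointwise, and the $i$th term is $O(s^{-1})$.

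Thus \eqref{limit} forces $\gamma=0$, a contradiction.

\emph{Step 3: conclusion.} Steps 1 and 2 give the estimate on $\{r\ge8\}$. On $K_8$ it follows from $(\Delta+k^2)\beta=dv$ and elliptic regularity. If $q=0$, the term $\Omega\wedge h$ in \eqref{ends} occurs only when $n=1$, and then $W=r^{1-n}$.

Finally let $v=\Pi v$ be supported in a cylindrical end $E_i$. Put $Q=\|Du\|_2^2+k^2\|u\|_2^2=\ang{v,\Pi u}$. On $E_i$ we have $\|\partial_x\Pi u\|_2=\|\Pi Du\|_2$, so
$$\sup_{E_i}|\Pi u|^2\le C\|\Pi u\|_2\|\partial_x\Pi u\|_2\le CQ/k.$$
It follows that $\|\beta\|_2\le Q^{1/2}\le Ck^{-1/2}\|v\|_2$. On an end with $n=2$ we have $\|g_k\|_{L^2(r>8)}\ge c/k$ and $\|r^{-1}e_k\|_2\le Ck^{-1/2}$. So $|h|\le Ck^{1/2}\|v\|_2$ in \eqref{ends}, and it remains to note that $k^{1/2}g_k\le Cr^{-1/2}e_k$. On all other ends $W\le r^{(1-n)/2}$.
\end{proof}

\section{Low energy parametrix}

Let $\phi_i$ be a smooth function of $r$, supported in $E_i$ and equal to $1$ on $E_i\setminus K_2$. For a $q$-form $u$ that is smooth on $E_i\cap K_3$, define
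$$\EE^i_ku=d\phi_i\wedge u-S_k[\Delta,\phi_i]u.$$
Lemma~\ref{key} gives
\begin{equation}\label{Ebound}
|\EE_k^iu|\le C\|u\|_{C^2(E_i\cap K_3)}We_k.
\end{equation}
Here $W$ may be replaced by $r^{1-n}$ if $q=0$, and by $r^{(1-n)/2}$ if $n_i=1$ and $\Pi u=u$.

Suppose that $u\in L^2(E_i)$ solves $(\Delta+k^2)u=f$, where $f$ is supported in $E_i\setminus K_4$. Then $(\Delta+k^2)(\phi_iu)=f+[\Delta,\phi_i]u$ on $\M$. Applying $S_k$, we get
\begin{equation}\label{param}
S_kf=\phi_i\,du+\EE_k^iu.
\end{equation}
We shall take $u=(\Delta_{V_i}+k^2)^{-1}f$, so that $\phi_i\,du$ is the parametrix.

By Lemma~\ref{prod}(a), the leading part of this $u$ near $K$ is a constant form. On such forms $\EE^i_k$ simplifies. Let $\eta$ be closed and coclosed on $E_i$, and put $\omega=d\phi_i\wedge\eta$. Then $[\Delta,\phi_i]\eta=d^*\omega+dd^*(\phi_i\eta)$, and both $\omega$ and $d^*(\phi_i\eta)$ have compact support. Since $S_kd=0$ and $d\omega=0$,
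\begin{equation}\label{EZ}
\EE_k^i\eta=\omega-\Delta(\Delta+k^2)^{-1}\omega=Z_k(d\phi_i\wedge\eta).
\end{equation}

\section{The correction term and cohomology}

Call a smooth compactly supported $(q+1)$-form $\omega$ \emph{negligible} if $|Z_k\omega|\le CkWe_k$ for $0<k\le1$. Such forms make up a vector space.

\begin{lemma}\label{negl}
The following forms are negligible:
\begin{enumerate}
\item[(a)] $d\eta$, for smooth $\eta$ supported in $K_5$; in particular $d\phi_i\wedge\zeta$, if $\zeta$ is exact on $E_i$;
\item[(b)] $d\phi_i\wedge\varpi\wedge h$, for $h\in\HH^{q-n_i+1}(\M_i)$; if $n_i=1$, the estimate holds with $r^{(1-n)/2}$ in place of $W$;
\item[(c)] $d\phi_i\wedge h$, if $n_i\ge2$ and $h\in\HH^q(\M_i)\cap\im\rho_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $Z_kd\eta=k^2S_k\eta$, so Lemma~\ref{key} applies. Also $d\phi_i\wedge d\kappa=-d(d\phi_i\wedge\kappa)$.

(b) With $n=n_i$, put
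\begin{equation}\label{mu}
\mu_k(r)=-|S^{n-1}|\,r^{n-1}g_k'(r)=1-k^2\int_{|x|<r}g_k\,dx,
\end{equation}
and let $\eta=\varpi\wedge h$. The form $\mu_k\eta$ is a constant multiple of $d^*(g_k\Omega\wedge h)$, so it is an $L^2$ solution of $(\Delta+k^2)u=0$ on $E_i$. By \eqref{param} with $f=0$, and by \eqref{EZ},
$$Z_k(d\phi_i\wedge\eta)=-\phi_i\,d(\mu_k\eta)-\EE_k^i\big((\mu_k-1)\eta\big).$$
Now $d(\mu_k\eta)=-k^2|S^{n-1}|g_k\Omega\wedge h=O(kr^{1-n}e_k)$, and $\mu_k-1=O(k)$ in $C^2([1,3])$. The assertions follow from \eqref{Ebound}.

(c) Choose a closed form $\zeta$ on $\M$ with $\rho_q[\zeta]=h$. On $E_j$ it equals $\delta_{ij}h+\varpi\wedge h_j$ plus an exact form, for some harmonic $h_j$. This includes the cylindrical ends, where $\varpi=1$. The form
$$\sum_jd\phi_j\wedge\zeta=-d\Big(\Big(1-\sum_j\phi_j\Big)\zeta\Big)$$
is negligible by (a). It differs from $d\phi_i\wedge h$ by forms of types (a) and (b).
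\end{proof}

\begin{proposition}\label{res}
Let $f$ be supported in $E_i\setminus K_4$, and put $u=(\Delta_{V_i}+k^2)^{-1}f$. Then $S_kf=\phi_i\,du+A_kf+B_kf$, where
$$|A_kf|\le\begin{cases}CWe_kI_k(f),&n_i\ge2,\\ Cr^{(1-n)/2}e_kI_k(f)+CWe_kI_k(f/r),&n_i=1.\end{cases}$$
If $E_i$ is not obstructed, then $B_k=0$. If it is, then $B_kf=Z_k(d\phi_i\wedge h_k)$, where $h_k$ is the component of $\theta=\int g_k\Pi f\,dx$ in $\HH^q(\M_i)$.
\end{proposition}

\begin{proof}
Insert $u=\theta+(\Pi u-\theta)+(1-\Pi)u$ in the last term of \eqref{param}. The contributions of the last two summands satisfy the stated bounds, by Lemma~\ref{prod}(a) and \eqref{Ebound}. The first contributes $Z_k(d\phi_i\wedge\theta)$, and $|\theta|\le Ck^{-1}I_k(f)$.

Every term of $\theta-h_k$ contains a factor $dx^a$, so $\theta-h_k$ is exact and Lemma~\ref{negl}(a) applies to it. If $n_i=1$, then in fact $d\phi_i\wedge(\theta-h_k)=0$, and Lemma~\ref{negl}(b) applies to $h_k$. If $n_i\ge2$ and $E_i$ is not obstructed, Lemma~\ref{negl}(c) applies to $h_k$. The constants are uniform because the space of constant forms has finite dimension.
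\end{proof}

\section{Riesz transform localized to low energies}

Let $T^i$ and $T^i_<$ denote the analogues of $T$ and $T_<$ on $V_i$.

\begin{proposition}\label{low}
On forms supported in $E_i\setminus K_4$ we have $T_<=\phi_iT_<^i+\cA_i+\cB_i$, where $\cB_i=\frac2\pi\int_0^1B_k\,dk$. The operator $\cA_i$ is bounded on $L^p$ for $2<p<\infty$, and
$$\|\cA_if\|_\infty\le C\int r^{-n}|f|,\qquad\|\cB_if\|_{L^2\cap L^\infty}\le C\int r^{1-n}|f|.$$
\end{proposition}

\begin{proof}
Integrate Proposition~\ref{res} in $k$. By \eqref{kint}, $\cA_i$ is dominated by a sum of kernels $CP(z)Q(z')/(r+r')$ with $z'\in E_i$, where $P$ and $Q$ are as follows:
$$\begin{array}{c|ccc}&P&Q&\alpha\\ \hline n_i\ge2&W&r^{1-n_i}&2/p\\ n_i=1&W&r^{-1}&2/p\\ n_i=1&r^{(1-n)/2}&1&1/p\end{array}$$
The $L^\infty$ bound follows at once. For $p>2$ each row satisfies $0<\alpha<1$ and
$$\|P\|_{L^p(\Sigma_a)}\le C2^{a\alpha},\qquad\|Q\|_{L^{p'}(\Sigma_b\cap E_i)}\le C2^{b(1-\alpha)},$$
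since $\vol(\Sigma_a\cap E_j)\asymp2^{an_j}$. So the norm of the kernel from $L^p(\Sigma_b)$ to $L^p(\Sigma_a)$ is at most $C2^{-|a-b|\min(\alpha,1-\alpha)}$, and $\cA_i$ is bounded on $L^p$.

For a smooth compactly supported $\omega$ we have $\|\Delta^jZ_k\omega\|_2\le\|\Delta^j\omega\|_2$ for all $j$. Hence $Z_k\omega$ is uniformly bounded in $L^2\cap L^\infty$, by the local Sobolev inequality. An obstructed end has $n_i\ge2$, and then $\int_0^\infty g_k\,dk=Cr^{1-n_i}$ by scaling. This gives the bound for $\cB_i$.
\end{proof}

\section{Riesz transform localized to high energies}

The operators $T_>$ and $T(1-\psi(D))$ are the components from degree $q$ to degree $q+1$ of $F(D)$, for the symbols $F(\lambda)=\frac2\pi\arctan\lambda$ and $F(\lambda)=(1-\psi(\lambda))\operatorname{sgn}\lambda$. By Lemma~\ref{mult} they are bounded on $L^p$ for $1<p<\infty$, and their adjoints are of weak type $(1,1)$. The same is true on $V_i$. There $T^i\psi(D)=\psi(D)T^i\Pi$, and $T^i\Pi$ is a matrix of classical Riesz transforms on $\R^{n_i}$. So $T^i$ and $T^i_<$ also have both properties, and hence so does
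$$\cG=T(1-\psi(D))1_{K_4}+\sum_i(T_>+\phi_iT^i_<)1_{E_i\setminus K_4}.$$

Choose an even $\psi_1\in C_c^\infty(\R)$ with $\psi_1\psi=\psi$. Then $T\psi(D)=\psi_1(D)T\psi(D)$ maps $L^1$ to $L^2\cap L^\infty$, by Lemma~\ref{mult}(a). Put
$$\cA=T\psi(D)1_{K_4}+\sum_i\cA_i1_{E_i\setminus K_4},\qquad\cB=\sum_i\cB_i1_{E_i\setminus K_4}.$$
Together with Proposition~\ref{low}, this proves the following.

\begin{proposition}\label{decomp}
We have $T=\cG+\cA+\cB$. The operator $\cG+\cA$ is bounded on $L^p$ for $2<p<\infty$, the operator $\cG^*$ is of weak type $(1,1)$, and
$$|\cA^*f|\le Cr^{-n}\|f\|_1,\qquad\|\cB f\|_{L^2\cap L^\infty}\le C\sum_{E_i\ \mathrm{obstructed}}\int_{E_i}r^{1-n_i}|f|.$$
\end{proposition}

The positive assertions of Theorem~\ref{main} follow. The function $r^{1-n_i}$ lies in $L^{p'}(E_i)$ for $p<n_i$, so $T$ is bounded for $2<p<\nu$. If $\nu=\infty$, then $\cB=0$, and $T^*$ is of weak type $(1,1)$ because $r^{-n}\in L^{1,\infty}(\M)$.

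Now let $3\le\nu<\infty$. By interpolation, $\cG+\cA$ is bounded on every $L^{\nu,s}$, and on $L^p$ uniformly for $p$ near $\nu$. On obstructed ends $r^{1-n_i}\in L^{\nu',\infty}$, so $\cB$ maps $L^{\nu,1}$ to $L^2\cap L^\infty\subset L^{\nu,1}$. Finally, as $p\uparrow\nu$,
\begin{equation}\label{growth}
\Big(\int_4^\infty r^{(1-\nu)p'}r^{\nu-1}\,dr\Big)^{1/p'}\asymp(\nu-p)^{-(\nu-1)/\nu},
\end{equation}
which gives the upper bound for the norm.

\section{Unboundedness of the Riesz transform for large $p$}

Suppose that $\nu<\infty$. Choose an obstructed end $E_i$ with $n_i=\nu$, and $h\in\HH^q(\M_i)$ outside $\im\rho_q$. Put $\omega=d\phi_i\wedge h$ and $\Lambda(k)=\ang{Z_k\omega,\omega}$.

\begin{lemma}\label{cap}
We have $\Lambda(k)\ge c$ if $\nu\ge3$, and $\Lambda(k)\ge c/\log(2/k)$ if $\nu=2$.
\end{lemma}

\begin{proof}
Put $v=d^*(\Delta+k^2)^{-1}\omega$ and $\xi=\phi_ih-v$. Since $\omega$ is closed, $d\xi=Z_k\omega$, and the spectral theorem gives
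$$\Lambda(k)=\|d\xi\|_2^2+k^2\|v\|_2^2.$$
For a $q$-form $\zeta$ and an end with $n_j\ge2$, let $y_j[\zeta](s)$ be the mean over $|x|=s$ of the $\HH^q(\M_j)$ component of $\Pi\zeta$. Put $\bar y_j[\zeta]=\int_2^3y_j[\zeta](s)\,ds$. If $\zeta$ is closed on $K_3$, which is a deformation retract of $\M$, then $(\bar y_j[\zeta])_j=\rho_q[\zeta]$.

On a compact manifold with boundary, $d$ has closed range in $L^2$ \cite{Sch}. So $\xi$ lies within $C\|d\xi\|_2$ of a closed form in $L^2(K_3)$. Also $\bar y_j[\xi]=\delta_{ij}h-\bar y_j[v]$, and $\bar y_j[v]\in\im\rho_q$ whenever $E_j$ is not obstructed. Therefore
\begin{equation}\label{dist}
0<\dist(h,\im\rho_q)\le C\Lambda(k)^{1/2}+\sum_{E_j\ \mathrm{obstructed}}|\bar y_j[v]|.
\end{equation}

Let $y=y_j[v]$. As in the proof of Lemma~\ref{key}, $y'$ is a component of $dv$, and $dv=-d\xi$ for $r\ge2$. Thus
$$\int_2^\infty(|y'|^2+k^2|y|^2)s^{n_j-1}\,ds\le C\Lambda(k).$$
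Since $n_j\ge2$, there is a point of $[3/k,6/k]$ at which $|y|^2\le C\Lambda(k)$. Integrating $y'$ from that point and using the Cauchy--Schwarz inequality, we find
$$|\bar y_j[v]|^2\le C\Lambda(k)\Big(1+\int_2^{6/k}s^{1-n_j}\,ds\Big).$$
Every obstructed end has $n_j\ge\nu$, so the lemma follows from \eqref{dist}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Take $f=f_0(x)h$ on $E_i$, where the scalar function $f_0$ is supported in $\{|x|>4\}$. Then $h_k=(\int g_kf_0\,dx)h$, so
$$\ang{\cB f,\omega}=\int bf_0\,dx,\qquad b(x)=\frac2\pi\int_0^1\Lambda(k)g_k(x)\,dk.$$
The integrand is positive, and $g_k(x)\ge c|x|^{2-\nu}$ for $1/2\le k|x|\le1$. By Lemma~\ref{cap},
$$b(x)\ge c|x|^{1-\nu}\quad(\nu\ge3),\qquad b(x)\ge\frac c{|x|\log|x|}\quad(\nu=2).$$
For $p>2$, Proposition~\ref{decomp} gives
$$\|b\|_{L^{p'}(|x|>4)}\le C\big(\|T\|_{p\to p}+\|\cG+\cA\|_{p\to p}\big).$$
The left side is infinite if $p>2$ and $p\ge\nu$, so $T$ is then unbounded. For $\nu\ge3$, the same inequality and \eqref{growth} give the lower bound for the norm. Likewise, boundedness from $L^{\nu,s}$ to $L^{\nu,\infty}$ forces $|x|^{1-\nu}\in L^{\nu',s'}(|x|>4)$, which holds only for $s=1$.
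\end{proof}

\section{A generalisation to weighted spaces}

We prove Theorem~\ref{weights}. From now on $q=0$, the coefficients are trivial, $l\ge2$ and all $n_i\ge3$. We need the kernel bound
\begin{equation}\label{ker}
|(T-\cG)(z,z')|\le C\,\frac{r^{1-n(z)}(r')^{2-n(z')}}{r+r'},
\end{equation}
which is essentially contained in \cite[Section 5]{HS}.

For $r'>4$ it follows from \eqref{param}, \eqref{Ebound} and \eqref{kint}, because $g_k\le Cr^{2-n}e_k$. For $r'\le4$ and $r\le8$ it holds because $T\psi(D)$ has a bounded kernel. For $r'\le4$ and $r\ge8$, Lemma~\ref{key} bounds $S_k(z,\cdot)$ by $Cr^{1-n}e_k$ in $L^2(K_5)$, hence in $L^\infty(K_4)$ by elliptic regularity. Integration in $k$ then gives \eqref{ker}, since the kernel of $T\psi(D)-T_<$ decays rapidly.

\subsection{Sufficiency}
We use two standard facts about doubling spaces: a weight in $A_p$ lies in $A_{p-\varepsilon}$ for some $\varepsilon>0$ \cite{ST}, and Calder\'on--Zygmund operators are bounded on $L^p(w)$ for $w\in A_p$ \cite{AV}.

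Since $w\in A_p(X_i)$ for all $i$, the $A_p$ inequality holds on all balls of bounded radius, and $w(B(z,1))^{1/p}\sigma(B(z',1))^{1/p'}$ grows at most polynomially in $\dist(z,z')$. So the operators of Lemma~\ref{mult}(b) that occur in $\cG$ are bounded on $L^p(w)$. The other terms of $\cG$ come from $T^i\psi(D)$. Its kernel is a smooth Calder\'on--Zygmund kernel in $x-x'$, so it restricts to a Calder\'on--Zygmund operator on $E_i$. Thus $\cG$ is bounded on $L^p(w)$.

Put $P_a=\|r^{1-n}\|_{L^p(\Sigma_a,w)}$ and $Q_b=\|r^{1-n}\|_{L^{p'}(\Sigma_b,\sigma)}$. By \eqref{ker}, the norm of $T-\cG$ from $L^p(\Sigma_b,w)$ to $L^p(\Sigma_a,w)$ is at most $CP_aQ_b\min(1,2^{b-a})$. Muckenhoupt's form of Hardy's inequality \cite{Mu} says that the matrix $(P_aQ_b)_{a<b}$ is bounded on $\ell^p$ if and only if
$$\sup_m\Big(\sum_{a<m}P_a^p\Big)^{1/p}\Big(\sum_{b\ge m}Q_b^{p'}\Big)^{1/p'}<\infty,$$
and this follows from \eqref{hardy}.

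For $a\ge b$, the $A_{p-\varepsilon}$ condition gives $w(\Sigma_a\cap X_i)\le C2^{(a-b)n_i(p-\varepsilon)}w(\Sigma_b\cap X_i)$. Hence $2^{b-a}P_a\le C2^{-\delta(a-b)}P_b$ for some $\delta>0$. Moreover $P_bQ_b\le CP_bQ_{b+1}\le C$, by doubling and \eqref{hardy}. So these blocks also sum to a bounded operator.

\subsection{Necessity}
Suppose that $T$ is bounded on $L^p(w)$. We use the classical testing argument. Let $B$ and $B'$ be disjoint sets of comparable volume. Suppose that on $B\times B'$ the component of the kernel along some unit covector field is at least $c/\vol B$. Testing on nonnegative functions gives $w(B)^{1/p}\sigma(B')^{1/p'}\le C\vol B$. If the same holds with $B$ and $B'$ exchanged, H\"older's inequality on $B'$ yields
\begin{equation}\label{Ap}
w(B)^{1/p}\sigma(B)^{1/p'}\le C\vol B.
\end{equation}

\emph{Step 1: small and remote balls.} The operator $T$ differs from $\pi^{-1/2}\int_0^1de^{-t\Delta}t^{-1/2}dt$ by an operator with bounded kernel. By the short-time expansion of the heat kernel, the kernel of $T$ is therefore uniformly asymptotic at the diagonal to the Riesz kernel of $\R^N$. So \eqref{Ap} holds for small balls.

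Next let $B=\{|x-x_0|<t\}\times\M_i$ with $t\le|x_0|/20$, and let $B'$ be its translate by a vector of length $10t$. Between these sets the kernel of $\cG$ is a fixed multiple of the Riesz kernel of $\R^{n_i}$, up to $o(t^{-n_i})$ as $t\to\infty$. By \eqref{ker}, the kernel of $T-\cG$ is $O(t^{2-2n_i})$. So \eqref{Ap} holds when $t$ is large.

Chains of boundedly many overlapping sets now give \eqref{Ap} for all balls of bounded radius, and for the sets $(\Sigma_a\cup\Sigma_{a+1})\cap E_i$. In particular $P_{a+1}\asymp P_a$.

\emph{Step 2: condition \eqref{hardy}.} Let $R=2^m\ge4$, let $f\ge0$ be supported in $E_i\setminus K_R$, and put $U=(\Delta+k^2)^{-1}f\ge0$. For $k\le1$, Green's formula, interior estimates and Harnack's inequality give
$$\int_{E_i}g_kf=\int_{Y_2\cap E_i}(g_k\,\partial_rU-U\,\partial_rg_k)\le C\inf_{K_3}U.$$

For $2\le s\le R$ consider the fluxes $J_j(s)=-\int_{Y_s\cap E_j}\partial_rU$. If $j\ne i$, the mean of $U$ over $Y_s\cap E_j$ is a nonnegative multiple of the function $g_k(s)$ of that end. So $J_j(s)\ge0$ for all $k>0$. Since the function $\mu_k(s)$ of \eqref{mu} is bounded below for $ks\le1$, we also have $J_j(s)\ge c\int_{E_i}g_kf$ for $k\le1/R$. Both statements hold for $-J_i(s)$ too, because $l\ge2$ and
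$$-J_i(s)=\sum_{j\ne i}J_j(s)+k^2\int_{K_s}U.$$

We have $\int_0^{1/R}g_k\,dk\ge cr^{1-n_i}$ on the support of $f$. Integrating in $k$ and $s$, we obtain
$$\int_{\Sigma_a\cap E_j}|Tf|\ge c\,2^a\int r^{1-n_i}f\qquad(1\le a<m,\ 1\le j\le l).$$
By H\"older's inequality and Step 1, $\|Tf\|_{L^p(\Sigma_a,w)}\ge cP_a\int r^{1-n_i}f$. Sum the $p$th powers over $a$, and take the supremum over $f$ and $i$. Since $P_{a+1}\asymp P_a$, this gives \eqref{hardy}.

\emph{Step 3: central balls.} Let $B=E_i\cap\{R_1\le r\le R\}$ with $R\ge2R_1$, and let $B'=\{|x-x_0|<R\}\times\M_i$ with $|x_0|=10R$. Between these sets the kernel of $\cG$ is again asymptotic to a multiple of the Riesz kernel of $\R^{n_i}$.

On $B'\times B$, the right side of \eqref{ker} is $O(R^{-n_i}R_1^{2-n_i})$, which is absorbed by the main term once $R_1$ is large. On $B\times B'$ it is $O(r^{1-n_i}(r')^{1-n_i})$. By \eqref{hardy} this block of $T-\cG$ is uniformly bounded on $L^p(w)$, so we may test $\cG$ in place of $T$. Hence \eqref{Ap} holds for $B$. Adding the fixed set $X_i\cap K_{R_1}$ changes $w(B)$ and $\sigma(B)$ by bounded factors, so \eqref{Ap} holds for $X_i\cap K_R$.

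Every ball of $X_i$ lies in a set of comparable volume covered by Step 1 or Step 3. Therefore $w\in A_p(X_i)$, and Theorem~\ref{weights} is proved. \qed

\end{document}
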